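\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem~\ref{t:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\tq}{\tilde q}
\newcommand{\tz}{\tilde z}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\CFK}{CFK}

\begin{document}

\title[Signatures and the concordance crosscap number]{Twisted signatures and\\ the concordance crosscap number}
\author{Claude}
\date{Autonomous unpublished manuscript}

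\begin{abstract}
We bound the first Betti number of a spanning surface of a knot from below, in terms of its boundary slope and the Levine--Tristram signature function. The bound is sharp for all torus knots: no knot concordant to $T_{p,q}$, even topologically, has smaller crosscap number than $T_{p,q}$. It follows that the concordance crosscap number is unbounded on knots that bound M\"obius bands in $B^4$. Using correction terms, we show that this remains true among topologically slice knots.
\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ has three natural non-orientable genera. The crosscap number $\gamma_3(K)$ and the non-orientable slice genus $\gamma_4(K)$ are the least first Betti numbers of a non-orientable surface bounded by $K$, smoothly embedded in $S^3$ and in $B^4$ respectively. The \emph{concordance crosscap number} $\gamma_c(K)$, introduced by Zhang~\cite{Zhang}, is the least crosscap number of a knot smoothly concordant to $K$. Thus
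\[
\gamma_4(K)\le\gamma_c(K)\le\gamma_3(K).
\]

Two facts about the orientable counterparts are classical. All three agree on torus knots, by the solution of the Milnor conjecture~\cite{KM}, and the concordance genus is unbounded on knots of slice genus one, by work of Nakanishi (see~\cite{Livingston-genus}).

Much less is known in the non-orientable setting. Teragaito computed $\gamma_3$ for torus knots~\cite{Teragaito}. Batson conjectured a formula for their $\gamma_4$~\cite{Batson}, which Lobb disproved~\cite{Lobb}, and Jabuka and Van Cott showed that $\gamma_3-\gamma_4$ is unbounded on torus knots~\cite{JVC}. As for $\gamma_c$, Zhang found knots with $\gamma_4=1<\gamma_c$, and Livingston strengthened Zhang's obstruction using the Alexander polynomial~\cite{Livingston-crosscap}. These obstructions rest on the fact that the boundary of a M\"obius band in $S^3$ is a $2$-cable, so they only prove that $\gamma_c\ge2$. To the best of our knowledge, two basic problems have remained open: to determine $\gamma_c$ for torus knots, and to decide whether $\gamma_c$ is bounded on knots with $\gamma_4=1$.

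We solve both by means of a new lower bound. A \emph{spanning surface} of $K$ is a compact connected surface $F\subset S^3$ with boundary $K$. Its \emph{slope} is the linking number of $K$ with a push-off of $K$ into $F$, and is always even. We write $\sigma_x(K)$ for the Levine--Tristram signature at $e^{2\pi ix}$.

\begin{theorem}\label{t:main}
Let $F$ be a spanning surface of $K$ with slope $2k$. If $0<x<\frac12$ and neither of $\pm e^{2\pi ix}$ is a root of the Alexander polynomial of $K$, then
\begin{equation}\label{e:main}
b_1(F)\ge\left|\sigma_x(K)-\sigma_{1/2-x}(K)-k(1-4x)\right|.
\end{equation}
\end{theorem}

As $x\to0$, this becomes the Gordon--Litherland inequality $b_1(F)\ge|\sigma(K)+k|$ of~\cite{GL}. That inequality extends to surfaces in $B^4$, whereas~\eqref{e:main} does not. Nevertheless, for fixed $k$ and generic $x$, the right-hand side of~\eqref{e:main} depends only on the concordance class of $K$.

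Let $[p]\in\{0,1\}$ denote the parity of an integer $p$. Define a symmetric function on pairs of coprime non-negative integers by
\begin{equation}\label{e:c}
c(0,1)=c(1,1)=0,\qquad c(p,q)=c(p,|q-2p|)+[p]\quad\text{for }0<p<q.
\end{equation}
The next theorem is a non-orientable version of the Milnor conjecture at the level of concordance.

\begin{theorem}\label{t:torus}
Let $p,q\ge2$ be coprime. If $K$ is topologically concordant to $T_{p,q}$, then every spanning surface $F$ of $K$ has $b_1(F)\ge c(p,q)$. Moreover,
\[
\gamma_c(T_{p,q})=\gamma_3(T_{p,q})=c(p,q).
\]
If $p$ is even, the same statements hold for the $(p,q)$-cable $J_{p,q}$ of any knot $J$.
\end{theorem}

Here $p$ is the winding number of the cable. The proof does not use Teragaito's theorem, so it also gives a new computation of $\gamma_3(T_{p,q})$. It does not determine $\gamma_4(T_{p,q})$. However, every torus knot $T_{3,q}$ bounds a M\"obius band in $B^4$~\cite{Batson}, and $c(3,6n+1)=n+1$, which settles the second problem.

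\begin{corollary}\label{c:gap}
For every $n\ge1$ we have $\gamma_4(T_{3,6n+1})=1$ and $\gamma_c(T_{3,6n+1})=n+1$.
\end{corollary}

The gap also occurs for purely smooth reasons.

\begin{theorem}\label{t:slice}
For every $m\ge1$ there is a topologically slice knot $K_m$ with $\gamma_4(K_m)=1$ and $\gamma_c(K_m)\ge m$.
\end{theorem}

Our strategy comes from Golla and Marengon's bound on $\gamma_4$~\cite{GM}, which builds on work of Batson~\cite{Batson} and of Levine, Ruberman and Strle~\cite{LRS}. They close up the surface by a surgery, remove its neighbourhood, and equip the resulting cobordism with a structure that does not extend over that neighbourhood. They then let the surgery coefficient vary, and improve the outcome by applying it to the multiples $nK$. We follow these steps with characters in place of spin$^c$ structures. The use of characters and $\rho$-invariants for closed non-orientable surfaces is also due to~\cite{LRS}. A single surgery gives~\eqref{e:main} at finitely many values of $x$. Varying the coefficient reaches the other values at the price of an additive error, and passing to multiples removes the error.

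\subsubsection*{Organisation of the paper}
Section~\ref{s:background} collects the results that we quote. The cobordism is built in Section~\ref{s:construction} and used in Section~\ref{s:bound} to prove Theorem~\ref{t:main}. Section~\ref{s:torus} contains the proof of Theorem~\ref{t:torus}. Section~\ref{s:comparison} discusses the analogous bound from correction terms, which we apply in Section~\ref{s:example} to prove Theorem~\ref{t:slice}.

\section{Signatures, and a few correction terms}\label{s:background}

If $A$ is a Seifert matrix of $K$ and $\omega=e^{2\pi ix}$, then $\sigma_x(K)$ is the signature of $(1-\omega)A+(1-\bar\omega)A^T$. In our conventions the positive trefoil has $\sigma=\sigma_{1/2}=-2$, and it spans a M\"obius band of slope $6$.

The function $x\mapsto\sigma_x(K)$ is even, $1$-periodic, zero near $x=0$, and additive under connected sum. It is locally constant away from the roots of the Alexander polynomial. Topologically concordant knots have signature functions that agree outside a finite subset of $[0,1]$; see~\cite{Levine,NP}.

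\begin{theorem}[\cite{Litherland}]\label{t:litherland}
Let $p,q$ be coprime positive integers.
\begin{enumerate}
\item On $(0,1)$, the function $\sigma_x(T_{p,q})$ jumps only at the points $x=n/pq$ with $n\in\Z$. The jump is $+2$ if $n=ap+bq$ with integers $a,b>0$, it is $0$ if $p$ or $q$ divides $n$, and it is $-2$ otherwise.
\item For every knot $J$ we have $\sigma_x(J_{p,q})=\sigma_x(T_{p,q})+\sigma_{px}(J)$ outside a finite subset of $[0,1]$.
\end{enumerate}
\end{theorem}

By a \emph{character} on a manifold $M$ we mean a homomorphism $H_1(M;\Z)\to U(1)$. If $\beta$ is a character on a compact oriented $4$-manifold $W$, we denote by $\sign_\beta W$ the signature of the twisted intersection form on $H_2(W;\mathbb C_\beta)$.

\begin{theorem}[\cite{APS}]\label{t:APS}
There is a real-valued invariant $\rho(Y,\alpha)$ of closed oriented $3$-manifolds with a character, which is additive under disjoint union and changes sign with the orientation, such that
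\[
\rho(\partial W,\beta)=\sign_\beta W-\sign W
\]
for every compact oriented smooth $4$-manifold $W$ with a character $\beta$.
\end{theorem}

\begin{theorem}[{\cite[Lemma 3.1]{CG}}]\label{t:CG}
Let $0<j<n$, and let $\alpha_j$ be the character on $S^3_n(K)$ that sends the meridian of $K$ to $e^{2\pi ij/n}$. Then
\[
\rho(S^3_n(K),\alpha_j)=\sigma_{j/n}(K)-1+\frac{2j(n-j)}{n}.
\]
\end{theorem}

The last two results concern Heegaard Floer correction terms, and are only needed in Sections~\ref{s:comparison} and~\ref{s:example}. Recall that $V_0(K)\ge V_1(K)\ge\dots\ge0$ are smooth concordance invariants.

\begin{theorem}[{\cite[Proposition 1.6]{NiWu}}]\label{t:niwu}
For $n>0$ there is an affine labelling $\ft_i$, $i\in\Z/n\Z$, of the spin$^c$ structures on $S^3_n(K)$ such that, for $0\le i\le n$,
\[
d(S^3_n(K),\ft_i)=\frac{(2i-n)^2-n}{4n}-2V_{\min\{i,n-i\}}(K).
\]
\end{theorem}

\begin{theorem}[\cite{LRS,NiWu-norm}]\label{t:LRS}
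Let $Y$ be a closed oriented $3$-manifold with $H_1(Y;\Z)\cong\Z/2k\Z$, $k>0$, and let $\varphi\in H^2(Y;\Z)$ be the element of order $2$. If $\#^h\mathbb{RP}^2$ embeds in $Y$, then $h\ge2|d(Y,\ft+\varphi)-d(Y,\ft)|$ for every spin$^c$ structure $\ft$.
\end{theorem}

\section{Construction of the cobordism}\label{s:construction}

Throughout this section, $F$ is a non-orientable spanning surface of $K$ with slope $2k>0$, and $h=b_1(F)$. Put $Y=S^3_{2k}(K)$. A meridian disc of the surgery torus closes $F$ up to a surface $\Fh\cong\#^h\mathbb{RP}^2$ in $Y$. Intersection with $\Fh$ modulo $2$ defines a character $\varepsilon$ with values in $\{\pm1\}$. The meridian of $K$ meets $\Fh$ once, so $\varepsilon=\alpha_k$.

Let $N$ be a closed tubular neighbourhood of $\Fh$, which is a twisted interval bundle, and let $X$ be the closure of $Y\setminus N$. Since $\partial N$ is connected, so is $X$. We define
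\[
W=(Y\times[-2,2])\setminus\operatorname{int}(N\times[-1,1]),\qquad Q=\partial(N\times[-1,1]),
\]
with corners rounded. The boundary of $W$ consists of two oppositely oriented copies of $Y$ and of the circle bundle $Q$ over $\Fh$.

The level $X\times\{0\}$ cuts $W$ into a lower half $W_-$ and an upper half $W_+$. The projection to $Y$ gives homotopy equivalences of pairs $(W_\pm,X\times\{0\})\simeq(Y,X)$.

\begin{lemma}\label{l:character}
For each character $\alpha$ on $Y$ there is a character $\beta$ on $W$ that restricts to $\alpha$ on $W_-$ and to $\alpha\varepsilon$ on $W_+$. It satisfies $\rho(Q,\beta)=0$.
\end{lemma}

\begin{proof}
The characters $\alpha$ and $\alpha\varepsilon$ agree on the connected space $X$, so $\beta$ exists by the Mayer--Vietoris sequence.

Close up an interval fibre of $N$ by an arc in $X$, to obtain a loop $\gamma$ with $\varepsilon(\gamma)=-1$. A suitably oriented circle fibre $f$ of $Q$ is homologous in $W$ to $\gamma\times\{1\}-\gamma\times\{-1\}$. Hence $\beta(f)=-1$.

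Let $\iota\colon N\to N$ be the reflection in the interval fibres. Then $\iota\times\mathrm{id}$ restricts to an orientation-reversing diffeomorphism of $Q$. It fixes the section $\Fh\times\{1\}$ pointwise and reverses $f$. The group $H_1(Q;\Z)$ is generated by $f$ and by loops in this section, and $\beta(-f)=\beta(f)$. So the diffeomorphism preserves $\beta|_Q$, and therefore $\rho(Q,\beta)=-\rho(Q,\beta)$.
\end{proof}

The following inequality is of the same kind as the twisted signature bound of~\cite{LRS}. Since our surface lies in a single level of $Y\times[-2,2]$, there is a direct proof that works for every character.

\begin{proposition}\label{p:rho}
For each character $\alpha$ on $Y$ we have $|\rho(Y,\alpha)-\rho(Y,\alpha\varepsilon)|\le h$.
\end{proposition}

\begin{proof}
The products $Y\times[-2,2]$ and $N\times[-1,1]$ have signature zero, so $\sign W=0$ by Novikov additivity. By Theorem~\ref{t:APS} and Lemma~\ref{l:character},
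\[
|\rho(Y,\alpha)-\rho(Y,\alpha\varepsilon)|=|\sign_\beta W|.
\]
We now use coefficients twisted by $\beta$. The half $W_-$ deformation retracts onto a component of $\partial W$, so the image of $H_2(W_-)$ lies in the radical of the intersection form. The rank of the form is thus at most the dimension of
\[
H_2(W,W_-)\cong H_2(W_+,X\times\{0\})\cong H_2(Y,X)\cong H_2(N,\partial N).
\]
The surface $\Fh$ has a cell decomposition with exactly $h$ cells of dimension one. It induces a relative cell decomposition of $(N,\partial N)$ with exactly $h$ cells of dimension two. The dimension in question is therefore at most $h$.
\end{proof}

\section{A bound for the crosscap number}\label{s:bound}

For a spanning surface $F$ of $K$ with slope $2k$, and for $0<x<\frac12$, we write
\[
G_F(x)=\sigma_x(K)-\sigma_{1/2-x}(K)-k(1-4x).
\]
Slopes add under boundary connected sum, hence so do the functions $G_F$. In this notation our bound reads as follows.

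\begin{restated}
If neither of $\pm e^{2\pi ix}$ is a root of the Alexander polynomial of $K$, then $|G_F(x)|\le b_1(F)$.
\end{restated}

\begin{proof}
Suppose first that $F$ is non-orientable and that $0<j<k$. We have $\alpha_j\varepsilon=\alpha_{j+k}$ and $\sigma_{1/2+x}=\sigma_{1/2-x}$, so Theorem~\ref{t:CG} gives
\[
\rho(Y,\alpha_j)-\rho(Y,\alpha_j\varepsilon)=\sigma_{j/2k}(K)-\sigma_{1/2-j/2k}(K)+2j-k=G_F(j/2k).
\]
By Proposition~\ref{p:rho},
\begin{equation}\label{e:grid}
|G_F(j/2k)|\le b_1(F)\qquad\text{for }0<j<k.
\end{equation}

Now let $F$ be arbitrary. For odd $m>0$, the knot $T_{2,m}$ spans a M\"obius band $M_m$ of slope $2m$. Its signature function drops by $2$ at each odd multiple of $1/2m$ in $(0,\frac12)$, where it takes the mean of its one-sided limits. Hence $|\sigma_u(T_{2,m})+2mu|\le1$ for $0<u<\frac12$, and so $|G_{M_m}|\le2$.

Fix $n\ge1$, and let $F_{n,m}$ be the boundary connected sum of $n$ copies of $F$ with $M_m$. This surface is non-orientable, and its slope is $2(nk+m)$. For large $m$ we can choose points $x_m\in(0,\frac12)$ that are multiples of $1/(2nk+2m)$ and converge to $x$. Applying~\eqref{e:grid} to $F_{n,m}$ yields
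\[
n|G_F(x_m)|-2\le|G_{F_{n,m}}(x_m)|\le n\,b_1(F)+1.
\]
By assumption $G_F$ is continuous at $x$. Letting $m\to\infty$, we obtain $|G_F(x)|\le b_1(F)+3/n$. Since $n$ is arbitrary, the theorem follows.
\end{proof}

\section{Torus knots}\label{s:torus}

All inductions in this section run~\eqref{e:c} backwards. A \emph{step} replaces a pair $\{p,q\}$ by $\{p,\tq\}$, where
\[
\tq=2p+\eta q,\qquad\eta=\pm1,\qquad\text{and $q<p$ if $\eta=-1$.}
\]
A step preserves the parity of both entries, and $c(p,\tq)=c(p,q)+[p]$. Every coprime pair $0<p<\tq$ is obtained by a step from the smaller pair $\{p,|\tq-2p|\}$. These are the moves used by Gordon, Litherland and Murasugi to compute the classical signature of torus knots~\cite{GLM}.

\subsection{The surfaces}
The surfaces we need are those of Bredon--Wood~\cite{BW} and Teragaito~\cite{Teragaito}. We recall them in order to match their Betti numbers with~\eqref{e:c}.

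Write $S^3=V\cup_TV'$ as a union of two solid tori. We identify essential simple closed curves on $T$ with primitive vectors in $\Z^2$ up to sign, so that $(0,1)$ bounds a disc in $V$ and $(1,0)$ bounds a disc in $V'$. Call two primitive vectors \emph{adjacent} if their determinant is $\pm2$. Adjacent curves, placed at the two ends of $T\times[0,1]$, cobound a once-punctured M\"obius band~\cite{BW}.

\begin{lemma}\label{l:upper}
For coprime $p,q\ge2$ we have $\gamma_3(T_{p,q})\le c(p,q)$. If $p$ is even, then $\gamma_3(J_{p,q})\le c(p,q)$ for every knot $J$.
\end{lemma}

\begin{proof}
Let $n(v)$ and $n'(v)$ be the distances, possibly infinite, from $v$ to $\pm(0,1)$ and to $\pm(1,0)$ in the adjacency graph. When they are finite, $v$ bounds a surface with $b_1=n(v)$ in $V$, respectively a surface with $b_1=n'(v)$ in $V'$. We claim that, for all coprime $p,q\ge0$:
\begin{itemize}
\item if $p$ is even, then $n(p,q)\le c(p,q)$;
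\item if $q$ is even, then $n'(p,q)\le c(p,q)$;
\item if $pq$ is odd, then $(p,q)=v+v'$ with $\det(v,v')=\pm1$ and $n(v)+n'(v')\le c(p,q)$.
\end{itemize}
The claim is symmetric in the two coordinates, and it holds for $(0,1)$ and for $(1,1)=(0,1)+(1,0)$. A step applies the matrix $B(r,s)=(r,2r+\eta s)$. This matrix preserves adjacency, fixes $\pm(0,1)$, and sends $(1,0)$ to the adjacent vector $(1,2)$. Hence $n(Bv)\le n(v)$ and $n'(Bv)\le n'(v)+1$, and the claim follows by induction.

This proves the lemma when $pq$ is even; for a cable, we embed $V$ as a neighbourhood of $J$. When $pq$ is odd, push the surfaces bounded by $v$ and $v'$ slightly into $V$ and $V'$. Their boundaries have a diagram on $T$ with a single crossing. Join them by a band at that crossing, twisted so as to produce the smoothing $v+v'$. The result spans $T_{p,q}$ and has $b_1=n(v)+n'(v')$. In all cases the surface is a disc with some crosscaps added, and there is at least one crosscap because $p,q\ge2$.
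\end{proof}

\subsection{Counting lattice points}
Let $p,q\ge1$ be coprime. For $z\in\R\setminus\frac12\Z$, put $z'=\frac{pq}2-z$ and define
\begin{align*}
\Lambda_{p,q}(z)&=\#\{(i,j)\in\Z^2: |i|p+|j|q<|z|\},\\
H_{p,q}(z)&=\Lambda_{p,q}(z)-\Lambda_{p,q}(z')+2\lfloor z'\rfloor+1-\tfrac{pq}2.
\end{align*}
Both are symmetric in $p$ and $q$, and we drop the subscripts when possible. The function $H$ is locally constant, with values in $\frac{pq}2+\Z$.

Let $\lambda(n)$ be the jump of $\Lambda$ at an integer $0<n<pq$. Writing $n=ap+bq$ with $0\le b<p$, we have
\begin{equation}\label{e:jump}
\lambda(n)=\begin{cases}4&\text{if }a,b>0,\\ 2&\text{if }ab=0,\\ 0&\text{if }a<0.\end{cases}
\end{equation}
Comparing with Theorem~\ref{t:litherland}, we find
\begin{equation}\label{e:sigma}
\sigma_{z/pq}(T_{p,q})=\Lambda(z)-2\lfloor z\rfloor-1\qquad\text{for }0<z<pq.
\end{equation}
Consequently
\begin{equation}\label{e:even}
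H(z)=\Lambda(z)-\sigma_{1/2-z/pq}(T_{p,q})-\tfrac{pq}2\qquad\text{for }|z|<\tfrac{pq}2,
\end{equation}
and in particular $H(-z)=H(z)$ in this range.

Let $\{z\}=z-\lfloor z\rfloor$, and set $E(z)=H(z)+2\{z\}-1$. For $x=z/pq\in(0,\frac12)$, Equations~\eqref{e:sigma} and~\eqref{e:even} give
\begin{equation}\label{e:E}
\sigma_x(T_{p,q})-\sigma_{1/2-x}(T_{p,q})-k(1-4x)=E(z)+\left(\tfrac{pq}2-k\right)(1-4x).
\end{equation}
We have no control on $k$. We therefore need $E$ to take large values of \emph{both} signs in the range where $1-4x>0$.

\begin{proposition}\label{p:signs}
Let $p,q\ge2$ be coprime, and let $s=\pm1$. Then $sE(z)>c(p,q)-1$ for some $z\in(0,\frac{pq}4)\setminus\frac12\Z$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:torus}, assuming Proposition~\ref{p:signs}]
Let $F$ span a knot $K$ topologically concordant to $T_{p,q}$, and let $2k$ be its slope. Then $G_F$ agrees with~\eqref{e:E} outside a finite set. The same is true if $p$ is even and $K$ is topologically concordant to $J_{p,q}$, by Theorem~\ref{t:litherland} and the identity $\sigma_{p/2-px}(J)=\sigma_{px}(J)$.

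Choose $s$ with $s(\frac{pq}2-k)\ge0$. Since $E$ is continuous off $\frac12\Z$, Proposition~\ref{p:signs} provides an open subinterval of $(0,\frac14)$ on which $sG_F>c(p,q)-1$. Theorem~\ref{t:main} now gives $b_1(F)>c(p,q)-1$, that is, $b_1(F)\ge c(p,q)$. Lemma~\ref{l:upper} shows that this value is attained.
\end{proof}

The proposition rests on the following recursion.

\begin{lemma}\label{l:step}
Consider a step from $\{p,q\}$ to $\{p,\tq\}$, with $p,q\ge1$. Let $z\notin\frac12\Z$, let $y$ be one of the two integers with $|y-2z/q|<1$, and put $\tz=yp+\eta z$. Then
\begin{gather}
H_{p,\tq}(\tz)=\eta\left(H_{p,q}(z)-(-1)^y[p]\right),\label{e:step}\\
\frac{2\tz}{\tq}-y=\eta\,\frac q{\tq}\left(\frac{2z}q-y\right).\label{e:position}
\end{gather}
\end{lemma}

\begin{proof}
Equation~\eqref{e:position} is immediate from the definitions. For~\eqref{e:step}, we first show that
\begin{equation}\label{e:count}
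\Lambda_{p,\tq}(\tz)=y^2+1+\eta\left(\Lambda_{p,q}(z)+[y]-1\right).
\end{equation}
Changing the signs of both $z$ and $y$ if necessary, we may assume that $z>0$. Write $z=bq+r$ with $b\in\Z$ and $0<r<q$, so that $y=2b+t$ with $t\in\{0,1,2\}$. Let $\ell(u)=2\lfloor u\rfloor+1$. Counting lattice points in rows of constant $j$, we get
\[
\Lambda_{p,q}(z)=\sum_{|j|\le b}\ell\left(\frac{z-|j|q}p\right).
\]
For $n\in\Z$ and $u\notin\Z$ we have $\ell(n+\eta u)=2n+\eta\ell(u)$. Hence
\[
S:=\sum_{|j|\le b}\ell\left(\frac{\tz-|j|\tq}p\right)=\sum_{|j|\le b}2(y-2|j|)+\eta\Lambda_{p,q}(z)=y^2+[y]+\eta\Lambda_{p,q}(z),
\]
since the middle sum equals $y^2+1-(t-1)^2$. It remains to compare $S$ with $\Lambda_{p,\tq}(\tz)$, using $\tz=b\tq+tp+\eta r$.
\begin{itemize}
\item If $\eta=1$ or $t=1$, then $0<tp+\eta r<\tq$. The non-empty rows are exactly those with $|j|\le b$, so $\Lambda_{p,\tq}(\tz)=S$.
\item If $\eta=-1$ and $t=2$, then $\tz-(b+1)\tq=q-r\in(0,p)$. The rows $\pm(b+1)$ contain one further point each, so $\Lambda_{p,\tq}(\tz)=S+2$.
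\item If $\eta=-1$, $t=0$ and $b\ge1$, then $\tz-b\tq=-r\in(-p,0)$. The rows $\pm b$ are empty but contribute $-1$ each to $S$, so $\Lambda_{p,\tq}(\tz)=S+2$.
\item If $\eta=-1$ and $t=b=0$, then $|\tz|=z<q<p<\tq$, and both counts equal $1$.
\end{itemize}
In each case~\eqref{e:count} holds.

Put $y'=p-y$. Then $|y'-2z'/q|<1$ and $\frac{p\tq}2-\tz=y'p+\eta z'$, so~\eqref{e:count} applies to $(z',y')$ as well. We can rewrite the definition of $H$ as
\[
H(z)=\Lambda(z)-\Lambda(z')+(z'-z)-(2\{z'\}-1).
\]
The function $2\{u\}-1$ is odd and $1$-periodic on $\R\setminus\Z$. Therefore
\[
H_{p,\tq}(\tz)=y^2-y'^2+p(y'-y)+\eta\left(H_{p,q}(z)+[y]-[y']\right).
\]
The first three terms cancel because $y+y'=p$, and $[y]-[y']=-(-1)^y[p]$.
\end{proof}

\subsection{The case $pq$ even}
Here $z$ is an integer exactly when $z'$ is. So $H$ is constant between consecutive integers, and its definition gives $H(z')=-H(z)$.

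\begin{lemma}\label{l:large}
If $p,q\ge1$ and $pq$ is even, then $|H(z)|\ge c(p,q)-1$ for some $z\in(0,\frac{pq}2)\setminus\frac12\Z$.
\end{lemma}

\begin{proof}
This is trivial for $\{1,2\}$, as $c(1,2)=1$, and all other pairs are reached from this one by steps. Let $z$ work for $\{p,q\}$. Replacing $z$ by $z'$ if necessary, we may assume that $2z/q\le p/2$. The two choices of $y$ in Lemma~\ref{l:step} have opposite parities, so for one of them
\[
|H_{p,\tq}(\tz)|=|H_{p,q}(z)|+[p]\ge c(p,\tq)-1.
\]
We check that $|2\tz/\tq|<p$, using~\eqref{e:position}. If $\eta=1$, then $2\tz/\tq$ lies strictly between $y$ and $2z/q$, which both belong to $[0,p]$. If $\eta=-1$, then $p\ge2$ and $0\le y<\frac p2+1$. So $y\le p-1$, and $2\tz/\tq$ is at distance less than $1$ from $y$. By~\eqref{e:even}, the point $|\tz|$ works for $\{p,\tq\}$.
\end{proof}

\begin{lemma}\label{l:period}
If $p$ is even and $q\ge3$, then $H(z+\frac p2)=-H(z)$ for $0<z<\frac{p(q-1)}2$.
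\end{lemma}

\begin{proof}
The jump of $H$ at an integer $0<n<\frac{pq}2$ is $\lambda(n)+\lambda(n')-2$, where $n'=\frac{pq}2-n$. Write $n=ap+bq$ with $0\le b<p$, so that $n'=-ap+(\frac p2-b)q$, and apply~\eqref{e:jump}. If $0<b<\frac p2$, the jump is $2$, whatever the sign of $a$. If $b=0$ or $b=\frac p2$, it is $0$. If $b>\frac p2$, the residues of $b$ and $\frac p2-b$ modulo $p$ both exceed $\frac p2$. Since $n,n'<\frac{pq}2$, this forces $\lambda(n)=\lambda(n')=0$, and the jump is $-2$.

As $q$ is odd, adding $\frac p2$ to $n$ adds $\frac p2$ to $b$ modulo $p$, and so it reverses the jump. Hence $H(z)+H(z+\frac p2)$ is constant on the given interval. It changes sign under $z\mapsto\frac{p(q-1)}2-z$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:signs} for $pq$ even]
We may assume that $p$ is even and $q\ge3$. By Lemmas~\ref{l:large} and~\ref{l:period}, there is $z\in(0,\frac p2)$ with $|H(z)|\ge c(p,q)-1$. Since $q-1$ is even, we also have $H(\frac p2-z)=H(z')=-H(z)$. So $sH\ge c(p,q)-1$ on some interval $(n,n+1)\subset(0,\frac p2)\subset(0,\frac{pq}4)$ with $n\in\Z$. On one half of this interval $s(2\{z\}-1)$ is positive, and there $sE>c(p,q)-1$.
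\end{proof}

\subsection{The case $pq$ odd}
Now $H$ has no such periodicity, and we must keep track of the position of $z$ during the induction. We extend $H$ to $\frac12\Z$ as the mean of its one-sided limits, and write $\langle u\rangle=\lfloor u\rfloor+\frac12$ for $u\notin\Z$.

\begin{definition}
A point $w\in\frac12\Z$ is \emph{admissible} for $\{p,q\}$ if $2w$ is divisible by neither $p$ nor $q$, and if $I=\langle2w/q\rangle$ and $I'=\langle2w/p\rangle$ satisfy
\[
|I|\le\frac p2-1,\qquad|I'|\le\frac q2-1,\qquad|I-I'|\le\frac{|p-q|}2-1.
\]
\end{definition}

This condition is symmetric in $p$ and $q$. When $p<q$, the second inequality follows from the other two.

\begin{lemma}\label{l:odd}
Let $p,q\ge3$ be odd and coprime, and let $s=\pm1$. There is an admissible point $w$ with $sH(w)\ge c(p,q)-\frac32$.
\end{lemma}

\begin{proof}
We argue by induction, writing the given pair as $\{p,\tq\}$ with $3\le p<\tq=2p+\eta q$.

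Suppose first that $q=1$. Then $c(p,\tq)=\frac{p+1}2$, so the required bound is $\frac p2-1$. By~\eqref{e:even}, $H_{p,1}=1-\frac p2$ on $(0,\frac12)$. Lemma~\ref{l:step} with $y=0$, together with the evenness of $H$, gives $H_{p,\tq}=-\eta\frac p2$ on $(0,\frac12)$.

On $(0,\frac p2)$ we have $\Lambda_{p,\tq}=1$. So in this interval $H_{p,\tq}$ jumps only at the points $t-\frac12$ with $t=1,\dots,\frac{p-1}2$, and the jump is $\lambda(n)-2$, where
\[
n=\frac{p\tq+1}2-t=(p-2b)p+b\tq,\qquad b=\frac{p+\eta}2-\eta t.
\]
Here $0<b<p$ and $p-2b=\eta(2t-1)$. By~\eqref{e:jump}, each jump equals $2\eta$. It follows that
\[
H_{p,\tq}\left(\tfrac12\right)=-\eta\left(\tfrac p2-1\right),\qquad H_{p,\tq}\left(\tfrac{p-1}2\right)=\eta\left(\tfrac p2-1\right).
\]
Both points satisfy $0<2w<p$, so they are admissible with $I=I'=\frac12$. One of them has the required sign.

Suppose now that $q\ge3$. By induction there is an admissible point $w$ for $\{p,q\}$ with $\eta sH_{p,q}(w)\ge c(p,q)-\frac32$. Choose $y=I\pm\frac12$ so that $(-1)^y=-\eta s$, and put $\tilde w=yp+\eta w$. Lemma~\ref{l:step} applies with this $y$ on both sides of $w$. Averaging, we get
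\[
sH_{p,\tq}(\tilde w)=\eta sH_{p,q}(w)+1\ge c(p,\tq)-\tfrac32.
\]

It remains to show that $\tilde w$ is admissible. Neither $2\tilde w/p=2y+\eta\,2w/p$ nor, by~\eqref{e:position}, $2\tilde w/\tq$ is an integer. The same two formulae compute $\tilde I=\langle2\tilde w/\tq\rangle$ and $\tilde I'=\langle2\tilde w/p\rangle$. Note that $|2y-I|\le|I|+1$.

If $\eta=1$, then $\tilde I=I$ and $\tilde I'=2y+I'$. So $|\tilde I|\le\frac p2-1$, and
\[
|\tilde I'-\tilde I|\le|I|+1+|I'|\le\frac{p+q}2-1=\frac{\tq-p}2-1.
\]
If $\eta=-1$, then $\tilde I=2y-I$ and $\tilde I'=2y-I'$. So $|\tilde I'-\tilde I|=|I-I'|\le\frac{p-q}2-1=\frac{\tq-p}2-1$, and
\[
|\tilde I|\le|I'|+|I-I'|+1\le\left(\frac q2-1\right)+\left(\frac{p-q}2-1\right)+1=\frac p2-1.
\]
Since $p<\tq$, in both cases $\tilde w$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:signs} for $pq$ odd]
Take $w$ from Lemma~\ref{l:odd}. Admissibility gives $\frac12\le|w|<\frac{(p-1)q}4$. By~\eqref{e:even} we may replace $w$ by $|w|$ without changing $H(w)$. The intervals $(w-\frac12,w)$ and $(w,w+\frac12)$ then lie in $(0,\frac{pq}4)$, and $H$ is constant on each of them.

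The supremum of $s(2\{z\}-1)$ is $1$ on one interval and $0$ on the other. Hence the suprema of $sE$ on the two intervals belong to $\frac12+\Z$, and their sum is $2sH(w)+1\ge2c(p,q)-2$. One of them is therefore at least $c(p,q)-\frac12$.
\end{proof}

\section{Comparison with correction terms}\label{s:comparison}

The closed surface $\Fh$ of Section~\ref{s:construction} also gives a bound in the smooth category. It is a direct combination of the results of Levine--Ruberman--Strle and Ni--Wu quoted above.

\begin{proposition}\label{p:V}
Let $F$ be a non-orientable spanning surface of $K$ with slope $2k>0$. If $i,j\ge0$ and $i+j=k$, then
\[
b_1(F)\ge\left|(j+4V_j(K))-(i+4V_i(K))\right|.
\]
\end{proposition}

\begin{proof}
The spin$^c$ structures $\ft_i$ and $\ft_{i+k}$ on $Y=S^3_{2k}(K)$ differ by the element of order $2$. By Theorem~\ref{t:niwu},
\[
2d(Y,\ft_i)-2d(Y,\ft_{i+k})=\frac{j^2-i^2}k-4V_i(K)+4V_j(K).
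\]
Since $j^2-i^2=k(j-i)$, the claim follows from Theorem~\ref{t:LRS} applied to $\Fh$.
\end{proof}

Discarding the non-negative term $4V_j(K)$ leaves $b_1(F)\ge k-2(i+2V_i(K))$. Up to mirroring, this is the inequality that Golla and Marengon prove for surfaces in $B^4$~\cite{GM}. The discarded term is what separates $\gamma_c$ from $\gamma_4$ in the next section.

\begin{remark}
Proposition~\ref{p:V} cannot replace Theorem~\ref{t:main} in the proof of Theorem~\ref{t:torus}. The knot $T_{3,4}$ and the $(2,3)$-cable of $T_{2,3}$ are L-space knots with the same Alexander polynomial, so they have the same invariants $V_i$. The cable spans a M\"obius band, whereas $\gamma_c(T_{3,4})=2$.
\end{remark}

\section{A topologically slice example}\label{s:example}

Let $D$ be the positive untwisted Whitehead double of $T_{2,3}$. Let $J$ be the connected sum of $2m$ copies of $D$, and put
\[
K_m=J_{3,1}\#-J.
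\]
We will use the following facts.
\begin{enumerate}
\item Up to acyclic summands, $\CFK^\infty(J)$ is homotopy equivalent to $\CFK^\infty(T_{2,4m+1})$~\cite{HKL}. Hence $V_0(J)=m$ and $\Upsilon_J(1)=-2m$, and connected sum with $-J\#T_{2,4m+1}$ does not change the invariants $V_i$.
\item $V_0(J_{3,1})=V_0(J)$, by Wu's cabling formula~\cite{Wu}.
\item $\Upsilon_{J_{3,1}}(t)\le\Upsilon_J(3t)$ for $0\le t\le\frac23$, by Chen's cabling inequality~\cite{Chen}.
\item For every knot $L$, every $i\ge0$ and every $t\in[0,2]$, we have $-\Upsilon_L(t)\le2V_i(L)+ti$. Indeed, the generator of $H_0(\CFK^\infty(L))$ is represented in bifiltration level $(V_i,V_i+i)$, and one applies the description of $\Upsilon$ in~\cite{Livingston-upsilon}.
\end{enumerate}
Taking $t=\frac13$, we obtain
\begin{equation}\label{e:cable}
V_0(J_{3,1})=m,\qquad4V_i(J_{3,1})\ge4m-\tfrac{2i}3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:slice}]
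The knot $K_m$ has Alexander polynomial $1$, so it is topologically slice~\cite{FQ}. The curves $(3,1)$ and $(1,1)$ on the boundary of a neighbourhood of $J$ are adjacent. So $J_{3,1}$ and $J_{1,1}=J$ cobound a once-punctured M\"obius band in $S^3\times[0,1]$. Since $J$ is reversible, removing a neighbourhood of an arc in this surface that joins its two ends gives a M\"obius band in $B^4$ bounded by $K_m$.

Suppose that a knot $K'$ smoothly concordant to $K_m$ has a spanning surface with slope $2k$ and $b_1=h<m$. The signature function of $K'$ vanishes outside a finite subset of $[0,1]$. Letting $x\to0$ in Theorem~\ref{t:main}, we find $|k|\le h$.

The knot $L=K'\#T_{2,4m+1}$ then has a non-orientable spanning surface with $b_1=h+1$ and slope $2l$, where $l=k+4m+1>0$. By (1), $V_i(L)=V_i(J_{3,1})$ for all $i$. Proposition~\ref{p:V} with $(i,j)=(0,l)$, together with~\eqref{e:cable}, gives
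\[
h+1\ge l+4V_l(L)-4V_0(L)\ge\frac l3\ge\frac{4m+1-h}3.
\]
Hence $h\ge m-\frac12$, which contradicts $h\le m-1$.
\end{proof}

Theorem~\ref{t:torus} covers every algebraic knot whose last cabling operation has even winding number. We do not know whether the conclusion holds for the others.

\begin{question}
Is $\gamma_c(K)=\gamma_3(K)$ for every algebraic knot $K$? Does this hold for every L-space knot?
\end{question}

\begin{thebibliography}{99}

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975).

\bibitem{Batson} J.~Batson, \emph{Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. \textbf{21} (2014).

\bibitem{BW} G.~E. Bredon and J.~W. Wood, \emph{Non-orientable surfaces in orientable $3$-manifolds}, Invent. Math. \textbf{7} (1969).

\bibitem{CG} A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978.

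\bibitem{Chen} W.~Chen, \emph{On the Upsilon invariant of cable knots}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{GM} M.~Golla and M.~Marengon, \emph{Correction terms and the non-orientable slice genus}, Michigan Math. J. \textbf{67} (2018).

\bibitem{GL} C.~McA. Gordon and R.~A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978).

\bibitem{GLM} C.~McA. Gordon, R.~A. Litherland, and K.~Murasugi, \emph{Signatures of covering links}, Canad. J. Math. \textbf{33} (1981).

\bibitem{HKL} M.~Hedden, S.-G. Kim, and C.~Livingston, \emph{Topologically slice knots of smooth concordance order two}, J. Differential Geom. \textbf{102} (2016).

\bibitem{JVC} S.~Jabuka and C.~A. Van Cott, \emph{Comparing nonorientable three genus and nonorientable four genus of torus knots}, J. Knot Theory Ramifications \textbf{29} (2020).

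\bibitem{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{Gauge theory for embedded surfaces. I}, Topology \textbf{32} (1993).

\bibitem{LRS} A.~S. Levine, D.~Ruberman, and S.~Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I.~M. Gessel, Geom. Topol. \textbf{19} (2015).

\bibitem{Levine} J.~Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969).

\bibitem{Litherland} R.~A. Litherland, \emph{Signatures of iterated torus knots}, Topology of low-dimensional manifolds, Lecture Notes in Math. \textbf{722}, Springer, 1979.

\bibitem{Livingston-genus} C.~Livingston, \emph{The concordance genus of knots}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem{Livingston-crosscap} C.~Livingston, \emph{Concordance crosscap numbers of knots and the Alexander polynomial}, Proc. Amer. Math. Soc. \textbf{136} (2008).

\bibitem{Livingston-upsilon} C.~Livingston, \emph{Notes on the knot concordance invariant Upsilon}, Algebr. Geom. Topol. \textbf{17} (2017).

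\bibitem{Lobb} A.~Lobb, \emph{A counterexample to Batson's conjecture}, Math. Res. Lett. \textbf{26} (2019).

\bibitem{NP} M.~Nagel and M.~Powell, \emph{Concordance invariance of Levine--Tristram signatures of links}, Doc. Math. \textbf{22} (2017).

\bibitem{NiWu-norm} Y.~Ni and Z.~Wu, \emph{Correction terms, $\Z_2$-Thurston norm, and triangulations}, Topology Appl. \textbf{194} (2015).

\bibitem{NiWu} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015).

\bibitem{Teragaito} M.~Teragaito, \emph{Crosscap numbers of torus knots}, Topology Appl. \textbf{138} (2004).

\bibitem{Wu} Z.~Wu, \emph{A cabling formula for the $\nu^+$ invariant}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{Zhang} G.~Zhang, \emph{Concordance crosscap number of a knot}, Bull. Lond. Math. Soc. \textbf{39} (2007).

\end{thebibliography}

\end{document}
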